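\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[twoside=false]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hsst}{\text{-}\mathrm{sst}}
\newcommand{\hst}{\text{-}\mathrm{st}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
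\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}

\title[The Gelfand--MacPherson correspondence for quiver moduli]{A short proof of the Gelfand--MacPherson correspondence for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Franzen's theorem that a moduli space of semi-stable representations of an acyclic quiver is a reductive GIT quotient of two quiver Grassmannians, one attached to a projective and one to an injective representation. We compute the invariant sections which define these quotients: each is a semi-invariant of the quiver times a power of a determinant. This also identifies the graded rings behind the quotients and makes the choice of the linearization explicit.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Gelfand and MacPherson \cite{GM} comes from reading a $d \times \ell$-matrix in two ways: its columns give $\ell$ points of $\PP^{d-1}$, and its kernel gives a point of a Grassmannian. In Kapranov's formulation \cite{Kapranov}, it is an isomorphism between a GIT quotient of $(\PP^{d-1})^\ell$ and a torus quotient of the Grassmannian. Both are moduli spaces of representations of a subspace quiver. Hu and Kim \cite{HK} extend this to bipartite quivers, for stability parameters whose sign separates the sources from the sinks.

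Franzen \cite{Franzen} removes both restrictions. To an acyclic quiver $Q$, a dimension vector $\alpha$ and a stability parameter $\theta$ he attaches a projective representation $P^+$ and an injective representation $I^-$. He proves that the moduli space $M^{\theta\hsst}(Q,\alpha)$ is a GIT quotient of each of the quiver Grassmannians $\Gr^\alpha(P^+)$ and $\Gr_\alpha(I^-)$, for ample linearizations which depend on $\theta$ and on an integer $N \gg 0$. His proof introduces four auxiliary quivers and analyzes three pairs of stability parameters on them. It then applies an equivariant version of Kempf's descent criterion, a criterion for a descended line bundle to be ample, and a result on GIT quotients taken in stages.

In this paper we replace these steps by one computation. A point of $\Gr^\alpha(P^+)$ is described by a representation $M$ and a tuple $A$ of square matrices, which records the images of the generators of $P^+$. An invariant section of the $n$-th power of the line bundle is then a function $F(M,A)$. It is a polynomial, because the Pl\"ucker coordinates are. The group by which we divide multiplies $A$ from the right and fixes $M$, and this forces
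\[
	F(M,A) = f(M)\det(A)^{nN}
\]
for a semi-invariant $f$ of $Q$. The semi-stable locus and the quotient can be read off from this formula. Apart from the foundations of GIT and King's criterion \cite{King}, on which the definition of the moduli space rests, we quote only Serre's vanishing theorem. The argument works in every characteristic. It shows in addition that every $N > \max_i |\theta_i|$ is large enough, and that the two rings of invariant sections agree in every positive degree.

The statement, the maps and the linearizations are those of \cite{Franzen}, where the condition ``$M$ semi-stable and $A$ invertible'' also appears, as the outcome of the stability analysis. The plan of comparing invariant sections is that of Hu and Kim \cite[Sect.~2]{HK}. In their setting the quiver Grassmannians are products of ordinary Grassmannians, no matrices $A$ are needed, and the first fundamental theorem of invariant theory applies; see \cite{ACK} for the case of Kronecker modules. Two preparatory facts are known, and we include their short proofs: Lemma~\ref{l:surjective} is from \cite[Sect.~5]{Franzen}, and Proposition~\ref{p:frames} is due to Reineke \cite[Prop.~3.9]{Reineke}. Pl\"ucker embeddings of framed quiver moduli are studied by Craw in \cite{Craw}.

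Sections \ref{s:moduli} and \ref{s:gr} collect the background on quiver moduli and quiver Grassmannians. Section~\ref{s:hilb} describes $\Gr^\alpha(P^+)$ and $\Gr_\alpha(I^-)$ as non-commutative Hilbert schemes. The formula above is proved in Section~\ref{s:sections}, and both versions of the correspondence, Theorems \ref{t:hilb} and \ref{t:gr}, are deduced in Section~\ref{s:correspondence}. The subspace quiver serves as a running example.

\section{Quiver moduli} \label{s:moduli}

The ground field $k$ is algebraically closed, of any characteristic.

We first recall the construction of GIT quotients, see \cite[Ch.~1]{GIT}, \cite[Ch.~3]{Newstead} and \cite[Sect.~2]{King}. Let a reductive group $\Gamma$ act on a variety $Z$ with a linearized line bundle $L$. Suppose that $Z$ is projective and $L$ is ample, or that $Z$ is affine and $L$ is trivial as a line bundle. Put $S = \bigoplus_{n \geq 0} H^0(Z,L^{\otimes n})^\Gamma$. The \emph{semi-stable} locus $Z^{\sst}$ is the union of the affine open sets $Z_\sigma = \{\sigma \neq 0\}$, where $\sigma \in S$ is homogeneous of positive degree. The quotient $Z^{\sst}\git\Gamma = \Proj S$ is glued from the spectra of the rings $k[Z_\sigma]^\Gamma = S_{(\sigma)}$. A semi-stable point is \emph{stable} (properly stable, in Mumford's terminology) if its orbit is closed in $Z^{\sst}$ and its stabilizer is finite. The quotient $Z^{\st}/\Gamma$ is the image of the stable locus, an open subset of $Z^{\sst}\git\Gamma$.

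Let $Q$ be a finite acyclic quiver with vertex set $Q_0$ and arrow set $Q_1$. We write $s(p)$ and $t(p)$ for the source and the target of a path $p$, and $\epsilon_i$ for the path of length zero at $i$. Fix a dimension vector $\alpha$ and $\theta \in \Z^{Q_0}$ with $\sum_i \theta_i\alpha_i = 0$. We assume $\alpha \neq 0$, as otherwise all spaces below are points. Choose vector spaces $V_i$ of dimension $\alpha_i$ and put
\[
	R = \bigoplus_{a \in Q_1} \Hom(V_{s(a)},V_{t(a)}), \qquad G = \prod_{i \in Q_0} \GL(V_i), \qquad \chi_\theta(g) = \prod_{i \in Q_0} \det(g_i)^{-\theta_i}.
\]
The group $G$ acts on $R$ by $g \cdot M = (g_{t(a)}M_ag_{s(a)}^{-1})_a$. Both the action and the character $\chi_\theta$ factor through the quotient $PG$ of $G$ by the scalars $k^\times \cdot \id$. We linearize the trivial line bundle on $R$ by $\chi_\theta$. The invariant sections of its $n$-th power are the semi-invariants
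\[
	\SI_n = \{ f \in k[R] \mid f(g\cdot M) = \chi_\theta(g)^n f(M) \text{ for all } g \in G,\ M \in R \}.
\]

For a representation $M'$ let $\theta(M') = \sum_i \theta_i \dim M'_i$. By King's criterion \cite[Prop.~3.1]{King}, written with the signs of \cite{Franzen}, a point $M \in R$ is semi-stable for $PG$ if and only if $\theta(M') \leq 0$ for all subrepresentations $M'$. It is stable if and only if $\theta(M') < 0$ for all subrepresentations $M' \neq 0, M$. Thus $R^{\sst}$ and $R^{\st}$ are the loci of $\theta$-semi-stable and of $\theta$-stable representations, and the moduli spaces are
\[
	M^{\theta\hsst}(Q,\alpha) = R^{\sst}\git PG = \Proj \bigoplus_{n \geq 0} \SI_n, \qquad M^{\theta\hst}(Q,\alpha) = R^{\st}/PG.
\]

\section{Quiver Grassmannians} \label{s:gr}

Let $W$ be a finite-dimensional representation of $Q$. The \emph{quiver Grassmannian} $\Gr^\alpha(W)$ is a closed subscheme of the product $\prod_i \Gr^{\alpha_i}(W_i)$ of Grassmannians of quotients. Its points with values in a scheme $T$ are the tuples of locally free quotients of $W_i \otimes \OO_T$ of rank $\alpha_i$ whose kernels are preserved by the maps $W_a$. We denote the universal quotients by $\QQ_i$. The sections of $\det(\QQ_i)$ which come from $\bigwedge^{\alpha_i} W_i$ are called \emph{Pl\"ucker coordinates}.

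Dually, $\Gr_\alpha(W)$ parametrizes subrepresentations of dimension vector $\alpha$ and carries universal subbundles $\UU_i$. Taking annihilators identifies it with $\Gr^\alpha(W^*)$, where $W^*$ is the dual representation of the opposite quiver $Q^{\mathrm{op}}$, and identifies $\UU_i^\vee$ with $\QQ_i$.

\begin{lem} \label{l:pluecker}
	Let $\LL = \bigotimes_i \det(\QQ_i)^{\otimes m_i}$ with all $m_i > 0$. Then $\LL$ is very ample on $\Gr^\alpha(W)$, and for $r \gg 0$ every section of $\LL^{\otimes r}$ is a polynomial in the Pl\"ucker coordinates.
\end{lem}

\begin{proof}
	Composing the Pl\"ucker, Veronese and Segre embeddings, we embed $\Gr^\alpha(W)$ into a projective space so that $\OO(1)$ restricts to $\LL$ and the homogeneous coordinates restrict to products of Pl\"ucker coordinates. Let $\mathcal{J}$ be the ideal sheaf of the image. Serre's theorem \cite[Thm.~III.5.2]{Hartshorne} gives $H^1(\mathcal{J}(r)) = 0$ for $r \gg 0$. For such $r$, every section of $\LL^{\otimes r}$ is the restriction of a form of degree $r$.
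\end{proof}

\section{Non-commutative Hilbert schemes} \label{s:hilb}

Let $Q_0^+ = \{i \mid \theta_i \geq 0\}$ and $Q_0^- = \{i \mid \theta_i \leq 0\}$. Let $\alpha^\pm$ agree with $\alpha$ on $Q_0^\pm$ and vanish elsewhere. Put
\[
	E^\pm = \bigoplus_{i \in Q_0^\pm} \End(V_i), \qquad G^\pm = \prod_{i \in Q_0^\pm} \GL(V_i), \qquad PG^\pm = G^\pm/(k^\times\cdot\id).
\]
For $A \in E^\pm$ we write $\det(A) = \prod_i \det(A_i)$, so that $G^\pm$ is the dense open subset $\{\det \neq 0\}$ of $E^\pm$. The projection $G \to G^\pm$ is denoted by $g \mapsto g^\pm$.

The projective and the injective representation in the correspondence are the following sums over paths:
\[
	P^+ = \bigoplus_{s(p) \in Q_0^+} kp \otimes V_{s(p)}, \qquad I^- = \bigoplus_{t(q) \in Q_0^-} kq^* \otimes V_{t(q)}.
\]
Here $p \otimes v$ lies at the vertex $t(p)$, and an arrow $a$ starting there sends it to $ap \otimes v$. The element $q^* \otimes v$ lies at $s(q)$, and $a$ sends it to $q'^* \otimes v$ if $q = q'a$, and to zero if $q$ does not begin with $a$. The groups $G^+$ and $G^-$ act on $P^+$ and $I^-$ through the second tensor factors. Hence $PG^+$ acts on $\Gr^\alpha(P^+)$ and $PG^-$ acts on $\Gr_\alpha(I^-)$.

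For $M \in R$, $A \in E^+$ and $B \in E^-$ we have homomorphisms
\begin{align*}
	\phi_{M,A}&: P^+ \to M, & p \otimes v &\mapsto M_pA_{s(p)}v, \\
	\psi_{M,B}&: M \to I^-, & V_i \ni v &\mapsto \sum_{s(q) = i,\ t(q) \in Q_0^-} q^* \otimes B_{t(q)}M_qv.
\end{align*}
Every homomorphism $P^+ \to M$ equals $\phi_{M,A}$ for exactly one $A$, namely the tuple of its restrictions to the spaces $\epsilon_i \otimes V_i$. Consider the open sets of stable framed representations
\begin{align*}
	Y^+ &= \{ (M,A) \in R \times E^+ \mid \phi_{M,A} \text{ is surjective}\}, \\
	Y^- &= \{ (M,B) \in R \times E^- \mid \psi_{M,B} \text{ is injective}\}.
\end{align*}
The group $G \times G^\pm$ acts on $R \times E^\pm$, preserving $Y^\pm$, by
\[
	(g,h)\cdot(M,A) = (g\cdot M,\ g^+Ah^{-1}), \qquad (g,h)\cdot(M,B) = (g\cdot M,\ hB(g^-)^{-1}).
\]
This replaces $\phi_{M,A}$ by $g\phi_{M,A}h^{-1}$ and $\psi_{M,B}$ by $h\psi_{M,B}g^{-1}$.

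\begin{rem} \label{r:duality}
	Replace $(Q,V_i,\theta)$ by $(Q^{\mathrm{op}},V_i^*,-\theta)$, the pair $(M,B)$ by its transpose $(M^*,B^*)$, and group elements by their inverse transposes. This preserves $\chi_\theta$, hence (semi\nobreakdash-)stability and the moduli spaces. The new $Q_0^+$ is the old $Q_0^-$, the new $P^+$ is $(I^-)^*$, and $\phi_{M^*,B^*}$ is the transpose of $\psi_{M,B}$. So each statement about $I^-$ below is the corresponding statement about $P^+$ for $Q^{\mathrm{op}}$, and we only prove the latter.
\end{rem}

\begin{lem} \label{l:surjective}
	We have $R^{\sst} \times G^\pm \subseteq Y^\pm$.
\end{lem}

\begin{proof}
	Let $A$ be invertible and $M' = \im \phi_{M,A}$. Then $M/M'$ is supported at vertices with $\theta_i < 0$. If $M' \neq M$, then $\theta(M') = -\theta(M/M') > 0$, so $M$ is not semi-stable.
\end{proof}

\begin{prop} \label{p:frames}
	The maps
	\begin{align*}
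		\pi^+&: Y^+ \to \Gr^\alpha(P^+), & (M,A) &\mapsto \ker\phi_{M,A}, \\
		\pi^-&: Y^- \to \Gr_\alpha(I^-), & (M,B) &\mapsto \im\psi_{M,B}
	\end{align*}
	are $G^\pm$-equivariant principal $G$-bundles, locally trivial in the Zariski topology.
\end{prop}

\begin{proof}
	The tuples of isomorphisms from the fibers of the $\QQ_i$ to the $V_i$ form such a bundle over $\Gr^\alpha(P^+)$, the frame bundle. A $T$-valued point of it is a tuple $u$ of surjections $u_i: P^+_i \otimes \OO_T \to V_i \otimes \OO_T$ whose kernels are preserved by the maps $P^+_a$. This condition says that $u_{t(a)}P^+_a = M_au_{s(a)}$ for uniquely determined maps $M_a$. So $u$ amounts to a point $M \in R(T)$ with a surjective homomorphism $P^+ \otimes \OO_T \to M$, that is, to a point $(M,A) \in Y^+(T)$. Thus $Y^+$ is the frame bundle, and on both sides $(g,h)$ acts by $u \mapsto guh^{-1}$.
\end{proof}

In particular the geometric quotients
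\[
	\Hilb^{\alpha^+,\alpha}(Q) = Y^+/G, \qquad \Hilb_{\alpha,\alpha^-}(Q) = Y^-/G
\]
exist. They are the \emph{non-commutative Hilbert schemes} of \cite[Sect.~6]{Franzen}; see also \cite{Reineke, ER}. The maps $\pi^\pm$ induce $PG^\pm$-equivariant isomorphisms
\[
	\Phi: \Hilb^{\alpha^+,\alpha}(Q) \to \Gr^\alpha(P^+), \qquad \Psi: \Hilb_{\alpha,\alpha^-}(Q) \to \Gr_\alpha(I^-).
\]
These schemes are smooth, because $Y^\pm$ is. By Lemma~\ref{l:surjective}, sending $M$ to the class of $(M,\id)$ defines morphisms
\[
	\tilde\phi: R^{\sst} \to \Hilb^{\alpha^+,\alpha}(Q), \qquad \tilde\psi: R^{\sst} \to \Hilb_{\alpha,\alpha^-}(Q).
\]
They are equivariant along $PG \to PG^\pm$, since $(g,g^\pm)\cdot(M,\id) = (g\cdot M,\id)$. We put $\phi = \Phi\tilde\phi$ and $\psi = \Psi\tilde\psi$, so that $\phi(M) = \ker\phi_{M,\id}$ and $\psi(M) = \im\psi_{M,\id}$.

\begin{ex} \label{e:subspace}
	Let $Q$ have $\ell$ sources, each joined to a single sink by one arrow. Let $\alpha = (1,\ldots,1,d)$ with $1 \leq d \leq \ell$, and $\theta = (da_1,\ldots,da_\ell,-\sum_i a_i)$ with all $a_i > 0$. A point of $R \times E^+$ consists of a $d \times \ell$-matrix $M$ and a diagonal $\ell \times \ell$-matrix $A$. It lies in $Y^+$ if and only if $A$ is invertible and $M$ has rank $d$. We have $\Gr^\alpha(P^+) = \Gr^d(k^\ell)$ and $\pi^+(M,A) = \ker(MA)$, while $\Gr_\alpha(I^-) = (\PP^{d-1})^\ell$. Note that the complement of $Y^+$ has codimension one, so a regular function on $Y^+$ need not be a polynomial.
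\end{ex}

\section{Invariant sections of line bundles} \label{s:sections}

Fix an integer $N > \max_i |\theta_i|$ and consider the line bundles
\begin{align*}
	\LL_{\theta^+} &= \bigotimes_{i \in Q_0^+} \det(\QQ_i)^{\otimes (N-\theta_i)} \otimes \bigotimes_{i \notin Q_0^+} \det(\QQ_i)^{\otimes (-\theta_i)} && \text{on } \Gr^\alpha(P^+), \\
	\LL_{\theta^-} &= \bigotimes_{i \in Q_0^-} \det(\UU_i^\vee)^{\otimes (N+\theta_i)} \otimes \bigotimes_{i \notin Q_0^-} \det(\UU_i^\vee)^{\otimes \theta_i} && \text{on } \Gr_\alpha(I^-).
\end{align*}
All exponents are positive, so both are very ample by Lemma~\ref{l:pluecker}. We give $\LL_{\theta^\pm}$ the $G^\pm$-linearization induced by the universal bundles, twisted by the character $\det(h)^{\mp N}$.

On the frame bundle $Y^\pm$, the universal bundle at $i$ becomes trivial with fiber $V_i$, and $(g,h)$ acts on this fiber by $g_i$. Hence $\LL_{\theta^\pm}$ pulls back to the trivial line bundle, linearized by
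\[
	\chi^+(g,h) = \chi_\theta(g)\det(g^+h^{-1})^N, \qquad \chi^-(g,h) = \chi_\theta(g)\det(h(g^-)^{-1})^N,
\]
respectively. For $t \in k^\times$, the pair $(t\cdot\id,t\cdot\id)$ acts trivially on $Y^\pm$ and lies in the kernel of $\chi^\pm$. Therefore $\LL_{\theta^\pm}$ is $PG^\pm$-linearized. We put $\LL(\theta^+) = \Phi^*\LL_{\theta^+}$ and $\LL(\theta^-) = \Psi^*\LL_{\theta^-}$. These are the linearized bundles of \cite[Sect.~7]{Franzen}, which are defined there by descent from the characters $\chi^\pm$.

Since $\pi^+$ is a principal $G$-bundle, a $PG^+$-invariant section of $\LL_{\theta^+}^{\otimes n}$ is the same as a regular function $F$ on $Y^+$ such that
\begin{equation} \label{eq:F}
	F(g\cdot M,\ g^+Ah^{-1}) = \chi_\theta(g)^n\det(g^+h^{-1})^{nN}F(M,A) \qquad (g \in G,\ h \in G^+).
\end{equation}
In the same way we regard sections of $\LL_{\theta^-}^{\otimes n}$ as functions on $Y^-$.

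\begin{prop} \label{p:sections}
	Let $n \geq 1$. Sending $f$ to the function
	\[
		F(M,A) = f(M)\det(A)^{nN}
	\]
	on $Y^\pm$ is a bijection from $\SI_n$ onto the space of $PG^\pm$-invariant sections of $\LL_{\theta^\pm}^{\otimes n}$.
\end{prop}

\begin{proof}
	For $f \in \SI_n$, the function $F$ satisfies \eqref{eq:F}. If $f(M) \neq 0$, then $M$ is semi-stable, so $(M,\id) \in Y^+$ and $F(M,\id) \neq 0$. Hence the linear map $f \mapsto F$ is injective.

	Conversely, let $F \neq 0$ be an invariant section. Then $Y^+$ is a non-empty open subset of the affine space $R \times E^+$, and $F$ is a rational function on this space. As functions on $Y^+$, the Pl\"ucker coordinates are linear combinations of minors of the matrices $(\phi_{M,A})_i$, so they are polynomials in $(M,A)$. By Lemma~\ref{l:pluecker}, $F^r$ is a polynomial for some $r \geq 1$. A polynomial ring is integrally closed, so $F$ is itself a polynomial. By density, \eqref{eq:F} holds on all of $R \times E^+$.

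	Put $f(M) = F(M,\id)$ and apply \eqref{eq:F} at the point $(M,\id)$. Taking $h = g^+$ shows that $f \in \SI_n$. Taking $g = 1$ and $h = A^{-1}$ shows that $F(M,A) = f(M)\det(A)^{nN}$ for invertible $A$, and hence for all $A$.
\end{proof}

\section{The correspondence} \label{s:correspondence}

We now deduce the two theorems of \cite[Sect.~9]{Franzen}, beginning with the one for non-commutative Hilbert schemes. As before, $N > \max_i|\theta_i|$.

\begin{thm} \label{t:hilb}
	With respect to the ample linearizations $\LL(\theta^+)$ and $\LL(\theta^-)$, we have
	\begin{align*}
		\tilde\phi(R^{\sst}) &= \Hilb^{\alpha^+,\alpha}(Q)^{\sst}, & \tilde\psi(R^{\sst}) &= \Hilb_{\alpha,\alpha^-}(Q)^{\sst}, \\
		\tilde\phi(R^{\st}) &= \Hilb^{\alpha^+,\alpha}(Q)^{\st}, & \tilde\psi(R^{\st}) &= \Hilb_{\alpha,\alpha^-}(Q)^{\st}.
	\end{align*}
	The maps $\tilde\phi$ and $\tilde\psi$ induce isomorphisms
	\[
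		\Hilb^{\alpha^+,\alpha}(Q)^{\sst}\git PG^+ \xleftarrow{\ \cong\ } M^{\theta\hsst}(Q,\alpha) \xrightarrow{\ \cong\ } \Hilb_{\alpha,\alpha^-}(Q)^{\sst}\git PG^-,
	\]
	which restrict to isomorphisms
	\[
		\Hilb^{\alpha^+,\alpha}(Q)^{\st}/PG^+ \xleftarrow{\ \cong\ } M^{\theta\hst}(Q,\alpha) \xrightarrow{\ \cong\ } \Hilb_{\alpha,\alpha^-}(Q)^{\st}/PG^-.
	\]
\end{thm}

\begin{proof}
	The duality of Remark~\ref{r:duality} turns $\chi^-$ into $\chi^+$, so it suffices to treat $\tilde\phi$. Let $X = \Hilb^{\alpha^+,\alpha}(Q)$ and let $\pi: Y^+ \to X$ be the quotient map.

	\emph{Semi-stable points.} By Proposition~\ref{p:sections}, the point $\pi(M,A)$ is semi-stable if and only if $\det(A) \neq 0$ and $f(M) \neq 0$ for some $f \in \SI_n$ with $n \geq 1$. Together with Lemma~\ref{l:surjective}, this gives
	\begin{equation} \label{eq:sst}
		\pi^{-1}(X^{\sst}) = R^{\sst} \times G^+.
	\end{equation}
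	For $(M,A)$ in this set, choose $g \in G$ with $g^+ = A^{-1}$. Then $\pi(M,A) = \tilde\phi(g\cdot M)$. Hence $\tilde\phi(R^{\sst}) = X^{\sst}$.

	\emph{Quotients.} Pull-back along $\tilde\phi$ sends the section $F = f(M)\det(A)^{nN}$ to $f$. By Proposition~\ref{p:sections}, it identifies the graded rings of invariant sections on $X$ and on $R$ in all positive degrees. So $\tilde\phi^{-1}(X_F) = R_f$, and $\tilde\phi^*: k[X_F]^{PG^+} \to k[R_f]^{PG}$ is an isomorphism for every such $F$. Therefore $\tilde\phi$ induces an isomorphism $R^{\sst}\git PG \to X^{\sst}\git PG^+$.

	\emph{Stable points.} Let $M \in R^{\sst}$ and $x = \tilde\phi(M)$. Then
	\[
		\pi^{-1}(G^+\cdot x) = (G \times G^+)\cdot(M,\id) = (G\cdot M) \times G^+.
	\]
	As $\pi$ is open and surjective, \eqref{eq:sst} shows that $G^+\cdot x$ is closed in $X^{\sst}$ if and only if $G\cdot M$ is closed in $R^{\sst}$. Next, $h \in G^+$ fixes $x$ if and only if $(g,h)$ fixes $(M,\id)$ for some $g \in G$, which means $g\cdot M = M$ and $g^+ = h$. Such a $g$ is unique, because $G$ acts freely on $Y^+$. Thus $g \mapsto g^+$ is a bijective homomorphism from the stabilizer of $M$ in $G$ to the stabilizer of $x$ in $G^+$, and it maps the scalars onto the scalars. So the stabilizers in $PG$ and $PG^+$ are both finite or both infinite. We conclude that $x$ is stable if and only if $M$ is. Hence $\tilde\phi(R^{\st}) = X^{\st}$, and the isomorphism above maps the open subset $R^{\st}/PG$ onto $X^{\st}/PG^+$.
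\end{proof}

\begin{thm} \label{t:gr}
	With respect to the ample linearizations $\LL_{\theta^+}$ and $\LL_{\theta^-}$, we have
	\begin{align*}
		\phi(R^{\sst}) &= \Gr^\alpha(P^+)^{\sst}, & \psi(R^{\sst}) &= \Gr_\alpha(I^-)^{\sst}, \\
		\phi(R^{\st}) &= \Gr^\alpha(P^+)^{\st}, & \psi(R^{\st}) &= \Gr_\alpha(I^-)^{\st}.
	\end{align*}
	The maps $\phi$ and $\psi$ induce isomorphisms
	\[
		\Gr^\alpha(P^+)^{\sst}\git PG^+ \xleftarrow{\ \cong\ } M^{\theta\hsst}(Q,\alpha) \xrightarrow{\ \cong\ } \Gr_\alpha(I^-)^{\sst}\git PG^-,
	\]
	which restrict to isomorphisms
	\[
		\Gr^\alpha(P^+)^{\st}/PG^+ \xleftarrow{\ \cong\ } M^{\theta\hst}(Q,\alpha) \xrightarrow{\ \cong\ } \Gr_\alpha(I^-)^{\st}/PG^-.
	\]
\end{thm}

\begin{proof}
	Transport Theorem~\ref{t:hilb} along $\Phi$ and $\Psi$, which respect the group actions and the linearized bundles.
\end{proof}

\begin{ex}
	In Example~\ref{e:subspace}, the bundle $\LL_{\theta^+}$ is the $(\sum_i a_i)$-th power of the Pl\"ucker bundle and $\LL_{\theta^-}$ is $\OO(da_1,\ldots,da_\ell)$. Theorem~\ref{t:gr} becomes the classical isomorphism
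	\[
		\Gr^d(k^\ell)^{\sst}\git \big((k^\times)^\ell/k^\times\big) \cong ((\PP^{d-1})^\ell)^{\sst}\git \PGL_d(k).
	\]
\end{ex}

\begin{rem}
	The bound on $N$ is needed only for ampleness. Let $N \geq 1$ be arbitrary and use Mumford's definition of semi-stability, which admits only sections with affine non-vanishing locus. Choose $N' \geq N$ with $N' > \max_i|\theta_i|$. If $F$ satisfies \eqref{eq:F} for $N$, then $F\det(A)^{n(N'-N)}$ satisfies it for $N'$. So Proposition~\ref{p:sections} holds for $N$ as well. The invariant sections for $N$ and for $N'$ then have the same non-vanishing loci, and these are affine. Hence the equalities and isomorphisms in both theorems hold for every $N \geq 1$.
\end{rem}

\end{document}
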